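# Large deviations for the stable-driven Ginzburg–Landau equation in the whole range of solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xiong and Xu proved a uniform large deviation principle (LDP) in the $\tau$-topology for the occupation measure of the one-dimensional real Ginzburg–Landau equation driven by cylindrical $\alpha$-stable noise with coefficients $\gamma_k^{-\beta}$. They assume $\frac32<\alpha<2$ and $\frac12+\frac1{2\alpha}<\beta<\frac32-\frac1\alpha$. We prove this LDP for all $0<\alpha<2$ and all $\beta>\frac1{2\alpha}-\frac13$, and show that for every other $\beta$ the equation has no weak solution. Our theorem holds at process level, in every dimension, and for noise that is analytic in space. The main step is a relative entropy bound between transition probabilities, obtained by resetting Fourier modes at the small jumps of the noise.

## 1. Introduction

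Consider, on mean-zero functions on $\mathbb R/\mathbb Z$,
$$dX=(\partial_\xi^2X+X-X^3)\,dt+\sum_k\beta_k\,dl_k(t)\,e_k,\qquad |\beta_k|\asymp\gamma_k^{-\beta},\tag{1}$$
where $(\gamma_k,e_k)$ are the eigenpairs of $-\partial_\xi^2$. We study the occupation measure $\mathcal L_T=\frac1T\int_0^T\delta_{X_s}\,ds$ in the $\tau$-topology, the topology of convergence against bounded measurable functions.

### Previous results

To my knowledge, the best known LDPs for (1) with stable noise are those of Wang–Xiong–Xu [1] and Wang–Xu [2]. Both are uniform in the initial law. The table compares them with this paper.

| Noise | Previously known | This paper |
|---|---|---|
| Independent $\alpha$-stable $l_k$ | $\frac32<\alpha<2$ and $\frac12+\frac1{2\alpha}<\beta<\frac32-\frac1\alpha$ [1] | $0<\alpha<2$ and $\beta>\frac1{2\alpha}-\frac13$ (optimal) |
| Subordinated cylindrical Brownian motion | $1<\alpha<2$ and $\frac34<\beta<1$ [2] | $0<\alpha<2$ and $\beta>-\frac1{12}$ |

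Both papers use Wu's criterion [3], which requires irreducibility and the strong Feller property. Irreducibility is now known for very general jump noise [4]. The remaining obstacle is the strong Feller property. Its proofs in [2, 5] use perturbative gradient estimates of the kind introduced by Priola and Zabczyk [6]. These need $\alpha>1$ and rough noise, even for bounded Lipschitz nonlinearities.

For Gaussian noise, LDPs in the $\tau$-topology are known when the noise is sufficiently rough, for example [7, 8]. The results for degenerate Gaussian noise in [9, 10] concern fluid equations and the weak topology.

### What is new

1. The LDP of [1] holds for **every** pair $(\alpha,\beta)\in(0,2)\times\mathbb R$ for which (1) has a weak solution.
2. Power laws are not needed. The coefficients may decay as fast as $\exp(-\gamma_k/\log^{1+\varepsilon}\gamma_k)$. The dimension and viscosity are arbitrary, and the nonlinearity may be any polynomial of odd degree at least three with negative leading coefficient.
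3. The LDP holds at process level, and the limiting logarithmic moment generating function is analytic.
4. A log-Harnack inequality, and hence the strong Feller property, holds in the same generality.

### Ideas used from elsewhere

Coupling by change of measure for Harnack inequalities is due to Arnaudon–Thalmaier–Wang [11]. Conditioning on the subordinator follows [12, 13, 14]. Acting only on low modes is the idea of asymptotic coupling [15]. Raising the frequency cutoff to infinity in finite time is the Lebeau–Robbiano strategy [16], whose feedback versions include [17, 18]; see [19] for a recent link with the asymptotic strong Feller property. The use of superlinear damping to forget the initial condition appears in [1], where it is credited to Shirikyan.

The new device is to implement the feedback by resetting single modes at jump times. Its cost depends on $\alpha$ only through a power of the cutoff, and this power is absorbed by the dissipation.

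## 2. Setting and results

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $H$ be either $L^2(\mathbb T^d)$ or its mean-zero subspace, with norm $\|\cdot\|$. Correspondingly, put $\Pi u=u$ or $\Pi u=u-\int u$. Let $A=-\kappa\Delta$ with $\kappa>0$, and let $(e_k)_{k\ge1}$ be the real trigonometric orthonormal basis of $H$. Thus $|e_k|\le\sqrt2$ and $Ae_k=\gamma_ke_k$ with $0\le\gamma_1\le\gamma_2\le\cdots$. We study
$$dX=(-AX+\Pi f(X))\,dt+\sum_k\beta_k\,dl_k(t)\,e_k,\qquad X_0=x\in H.\tag{2}$$
In [1, 2] the basis is written in complex form and $\Pi$ is left implicit. We read (1) in the form (2).

**The nonlinearity.** We assume $f\in C^1(\mathbb R)$ and that, for some $p\ge2$, $\lambda\ge0$ and $c,C>0$,
$$-C(1+|u|^{p-1})\le f'(u)\le\lambda-c|u|^{p-1}.$$
For $f(u)=u-u^3$ we have $p=3$. Integration gives $|f(u)|\le C'(1+|u|^p)$ and, for some $c_0>0$,
$$(f(a)-f(b))(a-b)\le\lambda|a-b|^2-c_0|a-b|^{p+1}.\tag{3}$$

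**The noise.** Let $l_k(t)=W_k(S_k(t))$, where the $W_k$ are independent Brownian motions, independent of $S=(S_k)$. Put $a_k=|\beta_k|(1+\gamma_k)^{-1/p}$. We treat three cases, each with a summability condition **(E)**.

* *Cylindrical case*, $0<\alpha<2$. The $S_k$ are i.i.d. $\alpha/2$-stable subordinators, so the $l_k$ are i.i.d. symmetric $\alpha$-stable processes. Condition (E) is $\sum a_k^\alpha<\infty$.
* *Subordinated case*, $0<\alpha<2$. All the $S_k$ equal one $\alpha/2$-stable subordinator. Condition (E) is $\sum a_k^2<\infty$.
* *Gaussian case*, $\alpha=2$. Here $S_k(t)=t$. Condition (E) is $\sum\beta_k^2/(1+\gamma_k)<\infty$.

The non-degeneracy condition is that all $\beta_k\ne0$ and
$$\int_1^\infty\frac{\phi(r)}{r^2}\,dr<\infty,\qquad\text{where }\ \phi(r)=\max_{\gamma_k\le r}\log^+\frac1{|\beta_k|}\tag{N}$$
and $\max\emptyset=0$. It holds whenever $|\beta_k|\ge c\exp\big(-C\gamma_k/\log^{1+\varepsilon}(2+\gamma_k)\big)$.

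**Solutions.** Fix a realization of the noise. A *(weak) solution* on $[0,T]$ is a function $X\in L^p((0,T)\times\mathbb T^d)$ such that, for a.e. $t$, we have $X_t\in H$ and
$$\langle X_t,e_k\rangle=\langle x,e_k\rangle+\int_0^t\langle-\gamma_kX_s+f(X_s),e_k\rangle\,ds+\beta_kl_k(t)\quad\text{for all }k.\tag{4}$$
The requirement $X\in L^p$ says exactly that $f(X)$ is integrable.

Identify $H$ with the Borel subset $\ell^2$ of the Polish space $E=\mathbb R^{\mathbb N}$. The right side of (4) defines a version of $X$ that is càdlàg in $E$, and we always use this version.

**Theorem 1 (solvability).**

(a) Under (E), almost surely (2) has a unique global solution for every $x\in H$. For each $x$ and $t$ we have $X_t\in H$ a.s., and the solutions form a Markov process on $H$.

(b) In the cylindrical case, if (E) fails, then almost surely there is no solution for any $x\in H$ on any interval $[0,T]$.

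Write $P_t(x,\cdot)$ for the transition probabilities and $\operatorname{Ent}(\cdot\,|\,\cdot)$ for relative entropy.

**Theorem 2 (entropy bound).** Assume (E) and (N). For every $t>0$ there is $C_t<\infty$ such that
$$\operatorname{Ent}\big(P_t(x,\cdot)\,|\,P_t(y,\cdot)\big)\le C_t\min\{1,\|x-y\|^2\}\qquad(x,y\in H).$$

This is the entropy form of a log-Harnack inequality. By Pinsker's inequality it implies the strong Feller property.

Let $\Omega=D([0,\infty);E)$, with shifts $\theta_s$ and $\mathcal F_t=\sigma(\omega(s):s\le t)$. Let $\mathbb P_\nu$ be the law of the solution with initial law $\nu\in\mathcal M_1(H)$. Let $\mathcal W$ be the space of bounded real functions on $\Omega$ that are $\mathcal F_m$-measurable for some $m$. Give $\mathcal M_1(\Omega)$ the topology of convergence against $\mathcal W$, and set
$$R_T=\frac1T\int_0^T\delta_{\theta_s\omega}\,ds,\qquad\Sigma_TF=\int_0^TF\circ\theta_s\,ds.$$

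For $Q\in\mathcal M_1(\Omega)$, let $Q_0$ be the law of $\omega(0)$. If $Q$ is stationary and $Q_0(H)=1$, let $\bar Q$ be its two-sided extension and define the Donsker–Varadhan entropy
$$\mathcal H(Q)=\mathbb E^{\bar Q}\operatorname{Ent}_{\mathcal F_1}\big(\bar Q(\,\cdot\mid\omega(s),s\le0)\,\big|\,\mathbb P_{\omega(0)}\big).$$
Otherwise put $\mathcal H(Q)=\infty$. As in [1], let $J(\mu)=\inf\{\mathcal H(Q):Q_0=\mu\}$.

**Theorem 3 (main theorem).** Assume (E) and (N).

(a) The level sets of $J$ are compact in $(\mathcal M_1(H),\tau)$. For every $\tau$-open set $O$ and every $\tau$-closed set $\Gamma$,
$$\liminf_{T\to\infty}\frac1T\log\inf_{\nu\in\mathcal M_1(H)}\mathbb P_\nu(\mathcal L_T\in O)\ge-\inf_OJ,$$
$$\limsup_{T\to\infty}\frac1T\log\sup_{\nu\in\mathcal M_1(H)}\mathbb P_\nu(\mathcal L_T\in\Gamma)\le-\inf_\Gamma J.$$

(b) The same statements hold for $R_T$ on $\mathcal M_1(\Omega)$, with rate function $\mathcal H$.

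(c) For each $F\in\mathcal W$ there is a number $\Lambda(F)$ such that
$$\sup_{T\ge0}\ \sup_{\nu}\big|\log\mathbb E_\nu e^{\Sigma_TF}-T\Lambda(F)\big|<\infty.$$
The function $\Lambda$ is real-analytic on every finite-dimensional subspace of $\mathcal W$.

(d) There is a unique invariant probability measure, and it is the only zero of $J$.

For non-measurable events, read inner probability in the lower bound and outer probability in the upper bound.

**Corollary 4.** Take cylindrical noise with $0<\alpha<2$ and $|\beta_k|\asymp(1+\gamma_k)^{-\beta}$. If $\beta>\frac d{2\alpha}-\frac1p$, all conclusions of Theorem 3 hold. Otherwise (2) has no solution.

Indeed, (N) is automatic, and $1+\gamma_k\asymp k^{2/d}$ turns (E) into the stated inequality. Taking $d=1$ and $p=3$ gives the first row of the table.

In the range of [1], the mild solution used there belongs to $L^3((0,T)\times\mathbb T)$ by the energy estimate, so it coincides with ours. The rate functions coincide too. By (12) below, a measure with $\mathcal H(Q)<\infty$ is locally absolutely continuous with respect to $\mathbb P_{Q_0}$, so in that range it is carried by $D([0,\infty);H)$.

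## 3. Proof of Theorem 1

### The stochastic convolution

Let $Z_k(t)=\beta_k\int_0^te^{-\gamma_k(t-s)}dl_k(s)$ and $Z^n=\sum_{k\le n}Z_ke_k$. Given $S$, the $Z_k(t)$ are independent centred Gaussian variables with variances
$$\sigma_k(t)=\beta_k^2\int_0^te^{-2\gamma_k(t-s)}\,dS_k(s).$$
Use Gaussian moments, the bound $|e_k|\le\sqrt2$, and Minkowski's inequality in $L^{p/2}$. For $n<n'$ they give
$$\mathbb E\Big[\|Z^{n'}-Z^n\|^p_{L^p(0,T;L^{2p})}\,\Big|\,S\Big]^{2/p}\le C\sum_{n<k\le n'}\|\sigma_k\|_{L^{p/2}(0,T)}.$$

In the two stable cases, Minkowski's inequality gives $\|\sigma_k\|_{L^{p/2}}\le C_Ta_k^2S_k(T)$. In the Gaussian case, $\|\sigma_k\|_{L^{p/2}}\le C_T\beta_k^2/(1+\gamma_k)$. Under (E) these bounds are a.s. summable. In the cylindrical case this is because $\sum a_k^2S_k(T)$ has the law of $(\sum a_k^\alpha)^{2/\alpha}S_1(T)$.

Hence $Z^n$ is Cauchy in probability. Along a deterministic subsequence, to which $n$ is restricted from now on,
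$$Z^n\to Z\quad\text{in }L^p(0,T;L^{2p})\text{ for all }T,\text{ almost surely.}\tag{5}$$

The sum $\sum_k\sigma_k(t)$ is a.s. finite for a.e. $t$. By time reversal it has the law of $\sum_k\beta_k^2\int_0^te^{-2\gamma_ks}dS_k(s)$, which increases with $t$. It is therefore a.s. finite for every $t$. Thus $Z(t)\in H$ a.s. for every $t$.

### Uniqueness

Let $X,X'$ be two solutions with the same data. Put $w=X-X'$ and $g=\lambda w-f(X)+f(X')\in L^1$. Then
$$\partial_tw-\kappa\Delta w=\lambda w-\Pi g,\qquad w(0)=0.$$
Since $u\mapsto\lambda u-f(u)$ is nondecreasing, $g\operatorname{sgn}w=|g|$, with $\operatorname{sgn}0=0$. Hence
$$\int(\Pi g)\operatorname{sgn}w\ge\int|g|-\Big|\int g\Big|\ge0.$$
Mollify the equation in space and test it with $j_\varepsilon'$ of the mollified $w$, where $j_\varepsilon(a)=\sqrt{a^2+\varepsilon^2}-\varepsilon$. The Laplacian term has a favourable sign. Removing the mollifier and then letting $\varepsilon\to0$ gives $\|w(t)\|_{L^1}\le\lambda\int_0^t\|w(s)\|_{L^1}ds$. So $w=0$.

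### Existence

Let $\Pi_n$ be the orthogonal projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. Consider the Galerkin equation
$$dX^n=(-AX^n+\Pi_nf(X^n))\,dt+\sum_{k\le n}\beta_k\,dl_k\,e_k,\qquad X_0^n=\Pi_nx.\tag{6}$$
The process $Y^n=X^n-Z^n$ solves an ordinary differential equation. By (3),
$$\tfrac12\tfrac d{dt}\|Y^n\|^2+\|A^{1/2}Y^n\|^2+c_0\|Y^n\|_{L^{p+1}}^{p+1}\le\lambda\|Y^n\|^2+\|f(Z^n)\|_{L^2}\|Y^n\|.$$
In particular (6) is globally solvable.

On the event (5), $f(Z^n)$ is bounded in $L^1(0,T;L^2)$. So $Y^n$ is bounded in
$$L^\infty(0,T;H)\cap L^2(0,T;H^1)\cap L^{p+1}((0,T)\times\mathbb T^d).$$
Together with (5), this makes $f(X^n)$ uniformly integrable on $(0,T)\times\mathbb T^d$. Each Fourier coefficient of $Y^n$ is therefore equicontinuous in time.

Along a subsequence, each coefficient converges uniformly. The limit $Y$ satisfies $Y(t)\in H$ for all $t$. The $H^1$ bound gives $Y^n\to Y$ in space-time $L^2$, and interpolation with the $L^{p+1}$ bound gives convergence in $L^p$. Hence $f(X^n)\to f(Y+Z)$ in $L^1$, and $X=Y+Z$ is a solution.

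By uniqueness the whole sequence converges. That is, on the event (5),
$$X_t^n\to X_t\ \text{ in }E\qquad\text{for all }t\ge0,\ x\in H.\tag{7}$$
So $X$ is adapted and jointly measurable in $x$ and the noise. Also $X_t=Y(t)+Z(t)\in H$ a.s. Uniqueness and the stationary independent increments of the noise now give the Markov property. This proves (a).

### Non-existence

If $X$ is a solution on $[0,T]$, then (4) gives
$$|\langle X_t,e_k\rangle-Z_k(t)|\le\|x\|+\sqrt2\,\|f(X)\|_{L^1((0,T)\times\mathbb T^d)}.$$
Since $X\in L^p$, it follows that $\sup_k\|Z_k\|_{L^p(0,T)}<\infty$. We show that this has probability zero when $\sum a_k^\alpha=\infty$.

Fix $T,M>0$ and $k$ with $a_k>0$. A jump of $l_k$ of size $z$ at a time in $[0,T/2]$ contributes to $Z_k$ a function of $L^p(0,T)$-norm at least $c_Ta_k|z|$. Put $b_k=\max\{1,M/(c_Ta_k)\}$. Write $Z_k=Z_k'+Z_k''$, where $Z_k'$ collects the jumps in $[0,T/2]$ of modulus greater than $b_k$.

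The number of these jumps is Poisson with mean $cTb_k^{-\alpha}\le cT$. So there is exactly one with probability at least $c'b_k^{-\alpha}$, and then $\|Z_k'\|_{L^p}\ge M$. The variable $Z_k'$ is symmetric and independent of $Z_k''$, and
$$2\|Z_k'\|_{L^p}\le\|Z_k''+Z_k'\|_{L^p}+\|Z_k''-Z_k'\|_{L^p}.$$
Therefore
$$\mathbb P(\|Z_k\|_{L^p}\ge M)\ge\tfrac12\mathbb P(\|Z_k'\|_{L^p}\ge M)\ge c_{M,T}\min\{1,a_k^\alpha\}.$$
These events are independent and their probabilities have infinite sum. The second Borel–Cantelli lemma, applied for all integers $M$ and rational $T$, proves (b). ∎

## 4. Proof of Theorem 2

Let $P_t^n$ be the transition kernel of (6). We first prove
$$\operatorname{Ent}\big(P_t^n(x,\cdot)\,|\,P_t^n(y,\cdot)\big)\le C_t\|x-y\|^2\qquad(x,y\in H_n),\tag{8}$$
with $C_t$ independent of $n$. In Steps 1–4 we fix $n$ and $t$, take all mode indices $k\le n$, and write $X$ for the solution of (6) started at $x$.

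Let $r:[0,t]\to\{0\}\cup[1,\infty)$ be a deterministic step function with finitely many steps, to be chosen in Step 4. It will be both the frequency cutoff and the rate at which modes are reset. We treat the stable cases first.

### Step 1: the coupling

The Lévy measure of $S_k$ gives mass $c_\alpha\delta^{-\alpha/2}$ to $(\delta,\infty)$. Call a pair $(s,k)$ *marked* if
$$r(s)>0,\qquad\gamma_k\le r(s),\qquad S_k(s)-S_k(s-)>\delta(s):=\big(c_\alpha/r(s)\big)^{2/\alpha}.$$
Let $N_k$ count the marked times of mode $k$. In the filtration of the Lévy process $(S_k,l_k)_{k\le n}$, it has compensator $r(s)1_{\{\gamma_k\le r(s)\}}ds$. There are a.s. finitely many marks.

Define $\tilde X$ by solving (6) from $y$ with the same noise, except at the marks. Write $v=X-\tilde X$. At a marked pair $(s,k)$, add $v_k(s-)/\beta_k$ to the jump of $l_k$ that drives $\tilde X$.

A mark $(s,k)$ thus sets $v_k(s)=0$ and does not affect the other coordinates of $v$. Between marked times $v$ is continuous and
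$$\dot v=-Av+\Pi_n\big(f(X)-f(\tilde X)\big).$$
In particular $v$ is adapted, and $\|v(s)\|\le e^{\lambda s}\|x-y\|$ pathwise.

### Step 2: decay of the difference

Even if several modes are reset at the same time,
$$\|v(s)\|^2=\|x-y\|^2+2\int_0^s\langle v,-Av+f(X)-f(\tilde X)\rangle\,ds'-\sum_k\int_0^sv_k(s'-)^2\,dN_k(s').$$
The first integrand is bounded above and all the other terms are integrable, so we may take expectations. The function $u(s)=\mathbb E\|v(s)\|^2$ is then absolutely continuous. By (3) and the compensation formula,
$$u'\le2\lambda u-\sum_k\big(2\gamma_k+r1_{\{\gamma_k\le r\}}\big)\mathbb Ev_k^2\le(2\lambda-r)u.$$
Hence
$$u(s)\le\|x-y\|^2\exp\Big(2\lambda s-\int_0^sr\Big).\tag{9}$$

### Step 3: the entropy cost

Condition on $S$, which determines the marks. List them chronologically as $(s_i,k_i)$, $1\le i\le M$, breaking ties by the mode index. Let $\xi_i$ be the jump of $l_{k_i}$ at $s_i$, and let $l^\circ$ be the noise with these jumps removed.

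Given $S$, the $\xi_i$ are Brownian increments over the intervals $(S_{k_i}(s_i-),S_{k_i}(s_i)]$, and $l^\circ$ depends only on increments outside these intervals. So, given $(S,l^\circ)$, the $\xi_i$ are independent centred Gaussian variables with variances $V_i>\delta(s_i)$. Let $g$ be their joint density.

The modified jumps are $\tilde\xi_i=\xi_i+h_i$, where $h_i=v_{k_i}(s_i-)/\beta_{k_i}$. Given $(S,l^\circ)$, the shift $h_i$ is a bounded measurable function of $\xi_1,\dots,\xi_{i-1}$. The map $\xi\mapsto\tilde\xi$ is therefore a triangular bijection that preserves Lebesgue measure. So the conditional relative entropy of the law of $\tilde\xi$ with respect to that of $\xi$ is
$$\mathbb E\Big[\log\frac{g(\xi)}{g(\xi+h)}\,\Big|\,S,l^\circ\Big]=\mathbb E\Big[\sum_i\frac{2\xi_ih_i+h_i^2}{2V_i}\,\Big|\,S,l^\circ\Big]=\mathbb E\Big[\sum_i\frac{h_i^2}{2V_i}\,\Big|\,S,l^\circ\Big].$$

One measurable map sends $(S,l^\circ,\tilde\xi)$ to $\tilde X_t$ and sends $(S,l^\circ,\xi)$ to the unmodified solution from $y$ at time $t$. The chain rule for entropy, its monotonicity under measurable maps, and the compensation formula give
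$$\operatorname{Ent}\big(\operatorname{Law}\tilde X_t\,|\,P_t^n(y,\cdot)\big)\le\mathbb E\sum_k\int_0^t\frac{v_k(s-)^2}{2\beta_k^2\,\delta(s)}\,dN_k(s)\le C\int_{\{r>0\}}e^{\psi(r(s))}u(s)\,ds.\tag{10}$$
Here $C$ depends only on the law of the subordinator, and
$$\psi(r)=2\phi(r)+(1+2/\alpha)\log r.$$

In the Gaussian case, define $\tilde X$ instead by adding the drift $\frac r2\sum_{\gamma_k\le r}v_ke_k$. Then $\frac d{ds}\|v\|^2\le(2\lambda-r)\|v\|^2$ pathwise, so (9) holds and the added drift is bounded. Girsanov's theorem bounds the entropy by $\frac18\int_0^tr^2e^{2\phi(r)}u\,ds$. This is the final bound of (10) with $\alpha=2$.

### Step 4: the choice of $r$

Put $t_j=2^{-j}\psi(2^{j+1})$. Since $\phi$ is nondecreasing, (N) gives $\sum_jt_j<\infty$. Choose $j_0\ge0$ with $\sum_{j\ge j_0}t_j\le t$.

For $N>j_0$, let $r=2^j$ on consecutive intervals of length $t_j$, for $j=j_0,\dots,N$, starting at time $0$. Let $r=0$ afterwards.

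When stage $j>j_0$ begins, the integral of $r$ is already at least $2^{j-1}t_{j-1}=\psi(2^j)$. This cancels the factor $e^{\psi(2^j)}$ in (10). By (9) and (10),
$$\operatorname{Ent}\big(\operatorname{Law}\tilde X_t\,|\,P_t^n(y,\cdot)\big)\le Ce^{2\lambda t}\Big(2^{-j_0}e^{\psi(2^{j_0})}+\sum_{j>j_0}2^{-j}\Big)\|x-y\|^2.$$
The right side depends on neither $N$ nor $n$. Moreover, by (9),
$$\mathbb E\|X_t-\tilde X_t\|^2\le e^{2\lambda t-\psi(2^{N+1})}\|x-y\|^2\to0\qquad(N\to\infty).$$
Lower semicontinuity of relative entropy under weak convergence gives (8).

### Step 5: uniformity in the initial points

Let $X^{n,x}$ and $X^{n,y}$ solve (6) with the same noise, and let $w$ be their difference. By (3) and Jensen's inequality,
$$\tfrac12\tfrac d{dt}\|w\|^2\le\lambda\|w\|^2-c_0\|w\|^{p+1}.$$
Hence, pathwise,
$$\|w(t)\|\le e^{\lambda t}\min\big\{\|x-y\|,\ ((p-1)c_0t)^{-1/(p-1)}\big\}.$$
The Markov property, joint convexity of entropy and (8) give
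$$\operatorname{Ent}\big(P_{2t}^n(x,\cdot)\,|\,P_{2t}^n(y,\cdot)\big)\le\mathbb E\operatorname{Ent}\big(P_t^n(X_t^{n,x},\cdot)\,|\,P_t^n(X_t^{n,y},\cdot)\big)\le C_t'\min\{1,\|x-y\|^2\}.$$

For $x,y\in H$, apply this to $\Pi_nx$ and $\Pi_ny$ and let $n\to\infty$. By (7), both laws converge weakly on $E$. Joint lower semicontinuity of entropy proves Theorem 2. ∎

## 5. Proof of Theorem 3

We use only the Markov property and Theorem 2 at $t=1$.

Let $\eta_x$ be the law of $\theta_1\omega$ under $\mathbb P_x$, and put $\eta=\eta_0$. Then $\operatorname{Ent}(\eta_x|\eta_y)\le C_1$. Restricting to the partition $\{B,B^c\}$ gives
$$\eta_x(B)\log\frac1{\eta_y(B)}\le C_1+\log2\qquad(x,y\in H)\tag{11}$$
for every event $B$. This has two consequences.

* **(U1)** $\sup_x\eta_x(B)\to0$ as $\eta(B)\to0$. In particular $\eta_x\ll\eta$.
* **(U2)** If $\eta(B)>0$, then $\inf_x\eta_x(B)>0$.

We need two standard theorems.

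**Krein–Rutman theorem** [20, Theorem 19.3]. Suppose a compact operator on $L^\infty$ maps every nonzero nonnegative function to a function with positive essential infimum. Then its spectral radius is positive and is an algebraically simple eigenvalue, with an eigenfunction of positive essential infimum. All other spectral values have smaller modulus.

**Projective Gärtner–Ellis theorem** [21, Corollary 4.6.11]. Give the algebraic dual $\mathcal W'$ the topology and $\sigma$-field generated by the evaluations, and let $\ell_T$ be random elements of $\mathcal W'$. Suppose that $\Lambda(F)=\lim_T\frac1T\log\mathbb Ee^{T\ell_T(F)}$ exists, is finite, and is differentiable on finite-dimensional subspaces of $\mathcal W$. Then $\ell_T$ satisfies the LDP with rate function $I(\ell)=\sup_F\{\ell(F)-\Lambda(F)\}$, and $I$ has compact level sets.

### Step 1: proof of (c)

Let $F$ be bounded and $\mathcal F_m$-measurable, and put $q=m+1$. If $\omega'(0)=\omega(m)$, let $\omega\oplus\omega'$ be the path that follows $\omega$ on $[0,m]$ and $\omega'(\cdot-m)$ afterwards. For $G\in L^\infty(\Omega,\mathcal F_m,\eta)$ define
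$$K_FG(\omega)=\int e^{\Sigma_qF(\omega\oplus\omega')}\,G(\theta_1\omega')\,\mathbb P_{\omega(m)}(d\omega').$$
By (U1) this is well defined at *every* $\omega$ with $\omega(m)\in H$. Such $\omega$ have full $\eta$-measure, so $K_F$ is a bounded operator on $L^\infty(\Omega,\mathcal F_m,\eta)$. Since $\theta_q(\omega\oplus\omega')=\theta_1\omega'$, the Markov property gives
$$\mathbb E_\nu e^{\Sigma_{nq}F}=\mathbb E_\nu[K_F^n1].$$

We claim that $K_F^2$ is compact. As $L^1(\mathcal F_m,\eta)$ is separable, every bounded sequence has a weak-$*$ convergent subsequence $G_j\to G$. For fixed $\omega$, the map $G\mapsto K_FG(\omega)$ is integration against a finite measure that is absolutely continuous with respect to $\eta$. Hence $K_FG_j\to K_FG$ pointwise and boundedly, and so in $\eta$-measure. By (U1),
$$\|K_F^2G_j-K_F^2G\|_\infty\le e^{q\|F\|_\infty}\sup_x\int|K_FG_j-K_FG|\,d\eta_x\to0.$$

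By (U2), the Krein–Rutman theorem applies to $K_F^2$. Let $\varrho(F)$ be its spectral radius. Comparing the constant $1$ with the eigenfunction gives
$$c\varrho(F)^n\le K_F^{2n}1\le C\varrho(F)^n\qquad\eta\text{-a.e.}$$
Applying $K_F$ once more gives bounds of the same form for $K_F^{2n+1}1$ at every $\omega$ with $\omega(m)\in H$. Since $|\Sigma_TF-\Sigma_{T'}F|\le|T-T'|\,\|F\|_\infty$, the estimate in (c) follows, with $\Lambda(F)=\frac1{2q}\log\varrho(F)$.

For bounded $\mathcal F_m$-measurable $F_1,\dots,F_j$, the map $z\mapsto K^2_{\sum z_iF_i}$ is entire in operator norm. An isolated, algebraically simple, strictly dominant eigenvalue depends analytically on the operator and stays dominant under small perturbations [22, Chapters IV and VII]. So $\Lambda$ is real-analytic on the span of the $F_i$.

### Step 2: an LDP in $\mathcal W'$

Regard $R_T$ as an element of $\mathcal W'$. By (c), the projective Gärtner–Ellis theorem applies to $R_T$ under $\mathbb P_{\nu_T}$ for an arbitrary family $(\nu_T)$, always with the same rate function $I$. The large deviation bounds are therefore uniform in $\nu$.

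They extend to non-measurable open and closed sets as follows. An open set contains a measurable basic neighbourhood of each of its points. If a closed set misses the compact set $\{I\le a\}$, cover the latter by finitely many basic open sets that miss the closed set, and apply the upper bound to the complement of their union.

It remains to identify $I$. We follow the arguments of Donsker and Varadhan [23].

### Step 3: functionals of finite rate are stationary measures

For bounded $\mathcal F_n$-measurable $G$,
$$\Sigma_{Nn}(G/n)=\frac1n\int_0^n\sum_{i=0}^{N-1}G\circ\theta_{s+in}\,ds.$$
Jensen's inequality in $s$ and the Markov property give $\mathbb E_\nu e^{\Sigma_{Nn}(G/n)}\le(\sup_x\mathbb E_xe^G)^N$. Hence
$$n\Lambda(G/n)\le\log\sup_{x\in H}\mathbb E_xe^G.\tag{$*$}$$

Let $I(\ell)=a<\infty$. Then $M\ell(F)\le a+\Lambda(MF)$ for all $M>0$ and $F\in\mathcal W$. Letting $M\to\infty$ gives three facts.

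* We have $\ell(F)\le\sup F$. So $\ell$ is positive and $\ell(1)=1$.
* We have $\ell(F\circ\theta_t)=\ell(F)$, because $\Sigma_T(F-F\circ\theta_t)$ is bounded uniformly in $T$. For the same reason $\Lambda(F\circ\theta_t)=\Lambda(F)$.
* We have $\ell(1_{\{\omega(0)\notin H\}})=0$, because $\Sigma_T1_{\{\omega(0)\notin H\}}=0$ a.s.

Now let $B_j\in\mathcal F_m$ decrease to $\emptyset$. Apply $(*)$ with $n=m+1$ and $G=nM\,1_{B_j}\circ\theta_1$. By (U1),
$$\Lambda(M1_{B_j})\le\frac1n\log\Big(1+e^{nM}\sup_x\eta_x(B_j)\Big)\to0.$$
Thus $\limsup_j\ell(1_{B_j})\le a/M$ for every $M$, so $\ell$ is countably additive on each $\mathcal F_m$.

The space $\Omega$ is the projective limit of the standard Borel spaces $D([0,m];E)$. By Kolmogorov's extension theorem, $\ell$ is given by a probability measure $Q$ on $\Omega$. By the facts above, $Q$ is stationary and $Q_0(H)=1$.

### Step 4: $I=\mathcal H$

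Let $Q$ be stationary with $Q_0(H)=1$, and put $h_n=\operatorname{Ent}_{\mathcal F_n}(Q|\mathbb P_{Q_0})$. Let $\bar Q'$ be the law that agrees with $\bar Q$ up to time $0$ and then continues according to $\mathbb P_{\omega(0)}$.

The chain rule, the Markov property and stationarity give $h_n=\sum_{j=0}^{n-1}d_j$, where $d_j$ is the entropy of $\bar Q$ relative to $\bar Q'$ on $\sigma(\omega(s):-j\le s\le1)$. Relative entropy converges monotonically along increasing $\sigma$-fields, so $d_j\uparrow\mathcal H(Q)$. Therefore
$$h_n\le n\mathcal H(Q),\qquad h_n/n\to\mathcal H(Q).\tag{12}$$

For bounded $\mathcal F_m$-measurable $F$ and $n>m$, the entropy inequality gives
$$(n-m)Q(F)=Q(\Sigma_{n-m}F)\le h_n+\log\mathbb E_{Q_0}e^{\Sigma_{n-m}F}.$$
Dividing by $n$ and letting $n\to\infty$ yields $Q(F)-\Lambda(F)\le\mathcal H(Q)$. So $I(Q)\le\mathcal H(Q)$.

Conversely, let $G$ be bounded and $\mathcal F_n$-measurable. Put $\tilde G=G-\log\mathbb E_{\omega(0)}e^G$ when $\omega(0)\in H$, and $\tilde G=0$ otherwise. Then $\mathbb E_xe^{\tilde G}=1$ for all $x\in H$, so $\Lambda(\tilde G/n)\le0$ by $(*)$. By Jensen's inequality,
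$$nI(Q)\ge Q(\tilde G)\ge Q(G)-\log\mathbb E_{Q_0}e^G.$$
The supremum of the right side over $G$ is $h_n$. By (12), $I(Q)\ge\mathcal H(Q)$.

### Step 5: conclusion

The set $\{Q\in\mathcal M_1(\Omega):Q_0(H)=1\}$ contains $\{I<\infty\}$, and it contains $R_T$ almost surely. So the LDP of Step 2 restricts to this set and to $\mathcal M_1(\Omega)$. This proves (b).

On this set the map $Q\mapsto Q_0$ is continuous into $(\mathcal M_1(H),\tau)$, and it sends $R_T$ to $\mathcal L_T$. The contraction principle gives (a).

Finally, (11) implies $\sup_{x,y,B}|P_1(x,B)-P_1(y,B)|<1$. So $P_1$ is a strict contraction of $\mathcal M_1(H)$ in total variation. Its unique fixed point $\pi$ is invariant for every $P_t$, because $P_t$ commutes with $P_1$.

Since $\mathcal H(\mathbb P_\pi)=0$, we have $J(\pi)=0$. If $J(\mu)=0$, compactness of the level sets gives a stationary $Q$ with $Q_0=\mu$ and $\mathcal H(Q)=0$. By (12), $Q=\mathbb P_\mu$, so $\mu$ is invariant and $\mu=\pi$. This proves (d). ∎

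## 6. Remarks on sharpness

Corollary 4 is optimal among solutions for which $f(X)$ is integrable. It makes no claim about renormalized notions of solution below that threshold.

Condition (N) is optimal for estimate (8) up to a logarithmic factor. The proof of (8) uses only $f'\le\lambda$, so it also covers $f=0$. In that case the $k$-th coordinate at time $t$ is $e^{-\gamma_kt}x_k$ plus a stable variable of scale at most $C_t|\beta_k|$. Taking $x=e_k$ and $y=0$ in (8) forces $|\beta_k|\ge c_te^{-\gamma_kt}$ for every $t>0$, that is, $\phi(r)=o(r)$. Condition (N) allows $\phi(r)=r/\log^{1+\varepsilon}r$. I do not claim that (N) is necessary for the LDP of the nonlinear equation.
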